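\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\wt{\widetilde}
\def\Pc{\mathbf{P}_c}
\def\jxi{\langle \xi \rangle}
\def\jeta{\langle \eta \rangle}
\def\jsig{\langle \sigma \rangle}
\def\jt{\langle t \rangle}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Internal modes and the flat normal form]{Internal mode-induced growth for $3$d Klein-Gordon \\ via the flat normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

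\begin{abstract}
\small
We give a short proof of the theorem of L\'eger and Pusateri on the asymptotics, pointwise in distorted frequency, of small solutions to a quadratic Klein-Gordon equation with an internal mode in $3$d.

We apply Shatah's normal form for the equation \emph{without} potential. All the errors caused by the potential are quadratic and localized, hence integrable in space-time. The only bilinear estimate needed follows from H\"older's inequality. The same identity gives the decay of the solution, so the proof does not use the nonlinear spectral distribution or any earlier result on the nonlinear dynamics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This note concerns small real solutions of
\begin{equation}\label{KG}
\partial_t^2u+(-\Delta+V+1)u=u^2,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad x\in\R^3,
\end{equation}
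when the linear operator has an eigenvalue below its continuous spectrum. Sigal \cite{Sigal} showed that the associated periodic linear solutions are unstable under a nonlinear Fermi Golden Rule. For cubic nonlinearities, Soffer and Weinstein \cite{SW} found their rate of decay, and Bambusi and Cuccagna \cite{BC} treated several eigenvalues. See \cite{CDKP,Fan} for recent work in lower dimensions.

The quadratic problem \eqref{KG} was solved by L\'eger and Pusateri. They proved radiation damping in \cite{LP1}. In \cite{LP2} they showed that the distorted Fourier transform of the radiation profile reaches size one near a resonant sphere, and they found its asymptotics. Both papers rest on a fine decomposition, going back to Pusateri and Soffer \cite{PS}, of the distribution $\int\overline{\psi(x,\xi)}\psi(x,\eta)\psi(x,\sigma)\,dx$ built from the generalized eigenfunctions. The proof in \cite{LP2} also requires the weighted bounds of \cite{LP1} and new estimates for bilinear operators with singular kernels.

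Our purpose is to show that these tools can be dispensed with. The radiation $v$ solves the flat Klein-Gordon equation with a source containing $-Vv$. This term is linear and not small. However, after the flat normal form of Shatah \cite{Shatah} it only appears paired with a second factor of $v$. The resulting expression is localized, so its $L^1$ norm is controlled by the square of a Sobolev norm based on $L^4$. That square decays like $t^{-4/3}$, up to logarithms, which is integrable.

Flat normal forms were used for variable coefficient nonlinearities in $1$d by Lindblad and Soffer \cite{LS} and Sterbenz \cite{St}. A different way of connecting the flat and perturbed flows appears in the work of L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani on vortices, as described in \cite[\S1.3]{Fan}. Our treatment of the internal mode by averaging follows the scheme of \cite{SW,LP1}. We also borrow the use of $L^8$ decay from \cite{SW}, and that of Strichartz estimates transferred by wave operators from \cite{BC}.

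\subsection{The setting of \cite{LP1,LP2}}
\leavevmode

\smallskip\noindent{\it Assumptions.}
Write $(g,h)=\int gh\,dx$ and $L=\sqrt{-\Delta+V+1}$. The hypotheses on $V$ are those of \cite{LP2}:
\begin{itemize}
\item $V\in\mathcal S(\R^3)$ is real, and $0$ is neither an eigenvalue nor a resonance of $-\Delta+V$.
\item $-\Delta+V+1$ has a single eigenvalue $\lambda^2$, which is simple, with $1/2<\lambda<1$. We let $\phi\in\mathcal S$ be a real normalized eigenfunction, $\Pc g=g-(g,\phi)\phi$, and $\theta=\Pc\phi^2$.
\item The Fermi Golden Rule holds: $\Gamma:=\frac{\pi}{2\lambda}\big(\theta,\delta(L-2\lambda)\theta\big)>0$. We set $\gamma=\Gamma/\lambda$.
\end{itemize}
On the data we assume
\begin{equation}\label{data}
\|u_0\|_{H^{46}}+\|u_1\|_{H^{45}}+\|u_0\|_{W^{2,1}}+\|u_1\|_{L^1}\leqslant\e .
\end{equation}
The hypothesis of \cite{LP2}, with $N\geqslant45$, implies \eqref{data} with $\e=C\e_0$.

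\smallskip\noindent{\it Decomposition of the solution.}
Let $u=a(t)\phi+v$ with $v=\Pc u$, and define
\[
z=\frac{\dot a+i\lambda a}{2i\lambda},\qquad w=(\partial_t+iL)v,\qquad f=e^{-itL}w .
\]
Then $a=z+\bar z$, $v=L^{-1}\Im w$, $\partial_tv=\Re w$, and
\begin{equation}\label{sys}
\dot z=i\lambda z+\frac1{2i\lambda}(u^2,\phi),\qquad (\partial_t-iL)w=\Pc u^2 .
\end{equation}

\smallskip\noindent{\it Notation.}
We write $\wt g(\xi)=(2\pi)^{-3/2}\int\overline{\psi(x,\xi)}g(x)\,dx$ for the distorted Fourier transform. It annihilates $\phi$ and turns $L$ into multiplication by $\jxi$. We measure decay with
\[
\rho(t)=(t+\tau)^{-1},\qquad \tau=\e^{-8/9},\qquad \delta=1/40 .
\]
These choices ensure that, for $t\geqslant0$,
\begin{equation}\label{rho}
\rho(0)^{9/8}=\e,\qquad \e\jt^{-9/8}\lesssim\rho^{9/8},\qquad \rho^{1/18}\lesssim\e^\delta\jt^{-\delta}.
\end{equation}
We fix an arbitrary $c_0\in(0,1]$. Implicit constants depend only on $V$ and $c_0$.

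\subsection{Main result: asymptotics in $L^\infty_\xi$}
Define the real constant
\begin{equation}\label{c2}
c_2=-\frac1\lambda\Re\Big(\phi^2,\big[2L^{-2}+(L^2-4\lambda^2+i0)^{-1}\big]\phi^2\Big),
\end{equation}
and, given $Y_0\geqslant0$ and $\Psi\in\R$, the functions
\[
y(t)=\frac{Y_0}{(1+\gamma Y_0^2t)^{1/2}},\qquad
\Theta(t)=\int_0^ty^2\,ds=\frac\lambda\Gamma\log\Big(1+\frac\Gamma\lambda Y_0^2t\Big),\qquad
b=y\,e^{i\Psi+ic_2\Theta}.
\]
We prove the following form of \cite[Proposition 1.2]{LP2}.

\begin{proposition}\label{main}
If \eqref{data} holds with $\e$ small enough, then the solution of \eqref{KG} is global. There are $0\leqslant Y_0\lesssim\e$, $\Psi\in\R$ and $F_\infty$, with $\|F_\infty\|_{L^\infty_tL^\infty_\xi}\lesssim\e^\delta$, such that for $t\geqslant0$
\begin{equation}\label{fasy}
\wt f(t,\xi)=e^{2i\Psi}\,\wt\theta(\xi)\int_0^te^{is(2\lambda-\jxi)+2ic_2\Theta(s)}y(s)^2\,ds
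+F_\infty(t,\xi)+O_{L^\infty_\xi}\big(\e^\delta\jt^{-\delta}\big).
\end{equation}
If $|z(0)|\geqslant c_0\e$, then $Y_0$ depends only on $(a(0),\dot a(0))$, and
\begin{equation}\label{Y0}
Y_0=|z(0)|+O(\e^2),\qquad \Psi=\arg z(0)+\Psi_\infty,\qquad \Psi_\infty=O(\e^\delta).
\end{equation}
Moreover, for $\delta_0\geqslant\e^\delta$, $t>0$ and $|\jxi-2\lambda|\leqslant\delta_0/t$,
\begin{equation}\label{O1}
\wt f(t,\xi)=\frac{e^{2ic_2\Theta(t)}-1}{2ic_2}\,e^{2i\Psi}\,\wt\theta(\xi)+O(\delta_0),
\end{equation}
where the quotient means $\Theta(t)$ if $c_2=0$.
\end{proposition}

\begin{remark}
The case $|z(0)|\approx\e$ is the one considered in \cite{LP2}, where $Y_0\approx\e_0$. Formulas \eqref{fasy} and \eqref{O1} also cover all other data.
\end{remark}

\begin{remark}
The printed statement in \cite{LP2} needs three adjustments, which we have made.
\begin{enumerate}
\item Its phase reads $s(\jxi-2\lambda)$. The correct sign is the one in \eqref{fasy}, which is also the sign in the formula for $\wt g$ from which that statement is derived.
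\item The phase $\Psi$ is small only after subtracting $\arg z(0)$.
\item The constant $c_2$ is described there as nonzero. By \eqref{c2} this is a condition on $V$, and Appendix \ref{app} shows that it can fail. Our proof covers both cases.
\end{enumerate}
\end{remark}

The proposition is a consequence of the next lemma, whose proof occupies Sections \ref{secNF}--\ref{seccorr}.

\begin{lemma}\label{key}
The solution is global, and the following hold for $t\geqslant0$.
\begin{itemize}
\item[(i)] There is a quadratic expression $\cN$ in $(v,\partial_tv)$ such that
\begin{equation}\label{NF}
(\partial_t-iL)(w-\cN)=a^2\theta+\cR,
\end{equation}
with $\|\cR(t)\|_{L^1}\lesssim\rho^{9/8}$.
\item[(ii)] There are $Y_0,\Psi$ as in Proposition \ref{main}, satisfying \eqref{Y0} when $|z(0)|\geqslant c_0\e$, such that
\[
a^2=e^{2i\lambda t}b^2+2y^2+e^{-2i\lambda t}\bar b^2+O(\rho^{19/18}).
\]
\item[(iii)] $\|\cN(t)\|_{L^1}\lesssim\e^{2\delta}$.
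\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{main} using Lemma \ref{key}]
Let $I(t,\xi)=\int_0^te^{-is\jxi}a^2(s)\,ds$. Integrating \eqref{NF} gives
\[
\wt f(t)=\wt\theta\,I(t)+e^{-it\jxi}\wt\cN(t)+\Big[\wt w(0)-\wt\cN(0)+\int_0^te^{-is\jxi}\wt\cR(s)\,ds\Big].
\]
We use the bound $\|\wt g\|_{L^\infty}\lesssim\|g\|_{L^1}$, recalled in \eqref{lin} below. By (i), (iii) and \eqref{data}, the bracket converges in $L^\infty_\xi$, at the rate $\rho^{1/8}$, to a limit of size $O(\e^\delta)$.

Next we insert (ii) in $I$. Each $g\in\{b^2,y^2,\bar b^2\}$ satisfies $|g|=y^2$ and $|\dot g|\lesssim y^4=-\gamma^{-1}\partial_t(y^2)$. An integration by parts therefore gives
\begin{equation}\label{ibp}
\Big|\int_t^{t'}e^{i\omega s}g(s)\,ds\Big|\lesssim y(t)^2\lesssim\rho(t),\qquad t'\geqslant t,\quad|\omega|\geqslant1 .
\end{equation}
This applies to the terms with $y^2$ and $\bar b^2$, since $\jxi\geqslant1$. Hence
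\[
I(t,\xi)=\int_0^te^{is(2\lambda-\jxi)}b^2\,ds+I_\infty(\xi)+O(\rho^{1/18}),\qquad |I_\infty|\lesssim\rho(0)^{1/18}.
\]
By \eqref{rho} we obtain \eqref{fasy}, with $F_\infty=e^{-it\jxi}\wt\cN(t,\xi)+h_\infty(\xi)$ for some $h_\infty=O_{L^\infty_\xi}(\e^\delta)$.

If $|\jxi-2\lambda|\leqslant\delta_0/t$, replacing $e^{is(2\lambda-\jxi)}$ by $1$ changes the integral in \eqref{fasy} by at most $\delta_0t^{-1}\int_0^tsy^2\,ds\leqslant\delta_0/\gamma$. Since $\dot\Theta=y^2$, this gives \eqref{O1}.
\end{proof}

\subsection{Linear estimates}
Let $\Lambda=\sqrt{1-\Delta}$, and let $\cW$ be the wave operator for which $\wt g=\widehat{\cW^*g}$. Then $F(L)\Pc=\cW F(\Lambda)\cW^*$. Apart from textbook facts, we use two results.
\begin{itemize}
\item (Yajima \cite{Y}.) Under our assumptions, $\cW$ and $\cW^*$ are bounded on $W^{k,p}(\R^3)$ for all integers $k\geqslant0$ and all $1\leqslant p\leqslant\infty$.
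\item (See \cite[\S2.5]{NS} and \cite[Appendix]{DF}.) The free flow in $\R^3$ satisfies
\[
\|e^{it\Lambda}\Lambda^{-4}g\|_{L^\infty}\lesssim\jt^{-3/2}\|g\|_{L^1},\qquad
\|e^{it\Lambda}g\|_{L^2_tL^6_x}\lesssim\|g\|_{H^{5/6}}.
\]
\end{itemize}
For fractional $s$, $W^{s,p}$ denotes the Bessel potential space. Recall that $\Lambda^{-1}$ is convolution with an $L^1$ function and that $\Lambda=\Lambda^{-1}(1-\Delta)$. By interpolation we get, for $s\geqslant0$,
\begin{align}
\label{lin}
&\|\wt g\|_{L^\infty}\lesssim\|g\|_{L^1},\qquad \|L\Pc g\|_{W^{k,p}}\lesssim\|g\|_{W^{k+2,p}}\quad(1\leqslant p\leqslant\infty),\\
\label{disp}
&\|e^{itL}\Pc g\|_{L^\infty}\lesssim\jt^{-3/2}\|g\|_{W^{4,1}},\qquad
\|e^{itL}\Pc g\|_{L^8}\lesssim\jt^{-9/8}\|g\|_{W^{4,8/7}},\\
\label{str}
&\|e^{itL}\Pc g\|_{L^\infty_tH^s}+\|L^{-1}e^{itL}\Pc g\|_{L^2_tW^{s+1/6,6}}\lesssim\|g\|_{H^s}.
\end{align}
Also, $\Pc$ and $L^{-1}\Pc$ are bounded on every $W^{k,p}$, and $L^{-1}\Pc$ gains one derivative when $1<p<\infty$. In particular $\|v\|_{L^\infty}\lesssim\|v\|_{W^{1,8}}\lesssim\|w\|_{L^8}$.

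Finally, the energy $\frac12\|\partial_tu\|_{L^2}^2+\frac12\|Lu\|_{L^2}^2-\frac13\int u^3$ is conserved, and $\|Lu\|_{L^2}\approx\|u\|_{H^1}$. The usual continuity argument gives a global solution with
\begin{equation}\label{energy}
|z(t)|+\|w(t)\|_{L^2}\lesssim\e .
\end{equation}
Since $\|u^2\|_{H^{45}}\lesssim\|u\|_{H^1}\|u\|_{H^{46}}$, regularity persists and $w\in C(\R;H^{45})$.

\section{The flat normal form}\label{secNF}

For a symbol $m$, let
\[
T_m(g,h)(x)=(2\pi)^{-3}\iint e^{ix\cdot(\eta+\sigma)}m(\eta,\sigma)\,\widehat g(\eta)\,\widehat h(\sigma)\,d\eta\,d\sigma ,
\]
where the hat is the ordinary Fourier transform. Thus $T_1(g,h)=gh$. For $\iota=(\iota_1,\iota_2)\in\{+,-\}^2$ put
\[
\Omega_\iota=\iota_1\jeta+\iota_2\jsig,\qquad D_\iota=\langle\eta+\sigma\rangle^2-\Omega_\iota^2,\qquad
m^0_\iota=\frac1{D_\iota},\qquad m^1_\iota=\frac{i\Omega_\iota}{D_\iota}.
\]

\begin{lemma}\label{bil}
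For $m=m^j_\iota$, exponents $p,q,r\in[1,\infty]$ with $1/r=1/p+1/q$, and integers $k\geqslant0$,
\[
\|T_m(g,h)\|_{W^{k,r}}\lesssim\|g\|_{W^{k+8,p}}\|h\|_{W^{k+8,q}} .
\]
\end{lemma}

\begin{proof}
Let $M=\jeta\jsig$. We have $D_\iota=-1+2(\eta\cdot\sigma-\iota_1\iota_2M)$ and $M\geqslant1+|\eta\cdot\sigma|$, so $|D_\iota|\geqslant1$. All derivatives of $D_\iota$ and $\Omega_\iota$ are $O(M)$, so $|\partial^\alpha m|\lesssim M^{1+|\alpha|}$. Therefore $M^{-8}m\in H^4(\R^6)$, and its inverse Fourier transform is integrable. This means that for some $K\in L^1(\R^6)$
\[
T_m(g,h)(x)=\iint K(x',x'')\,\Lambda^8g(x-x')\,\Lambda^8h(x-x'')\,dx'dx'' .
\]
We conclude with the Leibniz rule and the inequalities of Minkowski and H\"older.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lemNF}
Let $X=\|w\|_{W^{15,4}}$ and $E=\|w\|_{H^{15}}$. Identity \eqref{NF} holds with $\cN=\Pc\cN$ and $\cR=\Pc\cR$ satisfying
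\[
\|\cN\|_{W^{5,1}}\lesssim E^2,\qquad \|\cN\|_{H^5}\lesssim X^2,\qquad \|\cR\|_{W^{5,1}}\lesssim(|a|+X)X(1+E).
\]
\end{lemma}

\begin{proof}
We regard the potential as a source:
\[
(\partial_t^2+\Lambda^2)v=G:=-Vv+\Pc u^2 .
\]
The flat half-waves $v_\pm=\frac12(v\mp i\Lambda^{-1}\partial_tv)$ satisfy $v=v_++v_-$ and $\partial_tv_\pm=\pm i\Lambda v_\pm+G_\pm$, where $G_\pm=\mp\frac i2\Lambda^{-1}G$. For $j=0,1$ define
\[
Q_j=\sum_\iota T_{m^j_\iota}(v_{\iota_1},v_{\iota_2}),\qquad
R_j=\sum_\iota\Big[T_{m^j_\iota}(G_{\iota_1},v_{\iota_2})+T_{m^j_\iota}(v_{\iota_1},G_{\iota_2})\Big].
\]
Since $i\Omega_\iota m^0_\iota=m^1_\iota$ and $i\Omega_\iota m^1_\iota+\langle\eta+\sigma\rangle^2m^0_\iota=1$, we have
\[
\partial_tQ_0=Q_1+R_0,\qquad \partial_tQ_1+\Lambda^2Q_0=v^2+R_1 .
\]
Set $\cN=\Pc Q_1+iL\Pc Q_0$. Using $L^2=\Lambda^2+V$, we find
\[
(\partial_t-iL)\cN=\Pc(v^2+VQ_0+R_1)+iL\Pc R_0 .
\]
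Subtracting this from \eqref{sys} gives \eqref{NF} with
\[
\cR=\Pc\big(2a\phi v-VQ_0-R_1\big)-iL\Pc R_0 .
\]

The norms of $v$ and $v_\pm$ in $W^{15,4}$ and $H^{15}$ are $O(X)$ and $O(E)$, respectively. Because $V$ and $\phi$ are Schwartz and $|a|\leqslant1$, H\"older's inequality gives
\[
\|G\|_{W^{15,4/3}}\lesssim X+a^2+|a|X+XE\lesssim(|a|+X)(1+E).
\]
Lemma \ref{bil}, with $(p,q)=(2,2)$, $(4,4)$ and $(4/3,4)$, now yields
\[
\|Q_j\|_{W^{7,1}}\lesssim E^2,\qquad \|Q_j\|_{H^7}\lesssim X^2,\qquad \|R_j\|_{W^{7,1}}\lesssim(|a|+X)X(1+E).
\]
Finally, $\|VQ_0\|_{W^{5,1}}\lesssim\|Q_0\|_{H^5}\lesssim X^2$ and $\|a\phi v\|_{W^{5,1}}\lesssim|a|X$. The claims follow from \eqref{lin}.
\end{proof}

\section{Decay estimates}\label{secdecay}

The following lemma contains Lemma \ref{key}(i).

\begin{lemma}\label{decay}
For all $t\geqslant0$,
\begin{align}
\label{d1}
&|z|^2+\|w\|_{L^8}\lesssim\rho,\\
\label{d2}
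&\|\cR\|_{W^{5,1}}+\|\cN\|_{H^5}+\|u^2-a^2\phi^2\|_{H^{15}}\lesssim\rho^{9/8}.
\end{align}
Moreover, there is a polynomial $q(z,\bar z)=O(|z|^2)$, depending only on $V$, such that $B=e^{-i\lambda t}(z+q)$ solves
\begin{equation}\label{ODE}
\dot B=\Big(-\frac\gamma2+ic_2\Big)|B|^2B+O\big(\rho^{9/8}(|B|+\rho^{9/8})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\log(1/\rho)$, and assume a priori that on $[0,T]$
\begin{equation}\label{boot}
|z|^2+\|w\|_{L^8}\leqslant\rho\,\ell .
\end{equation}
By \eqref{data} and \eqref{rho}, this holds for small $T$. We will prove the lemma on $[0,T]$, with constants independent of $T$. Since $\ell\geqslant\log\tau$ is large, \eqref{d1} improves \eqref{boot}, and the lemma then follows by continuity.

\smallskip\noindent{\bf Step 1: High Sobolev norms.}
For $0\leqslant s\leqslant45$ let $K_s(t)=1+\int_0^t\|u^2\|_{H^s}\,dt'$. Duhamel's formula, \eqref{str} and Minkowski's inequality give
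\[
\|w\|_{L^\infty([0,t];H^s)}+\|v\|_{L^2([0,t];W^{s+1/6,6})}\lesssim K_s(t).
\]
By \eqref{boot}, $\int_0^t(a^2+\|v\|_{L^\infty})\,dt'\lesssim\ell^2$. With \eqref{energy}, this gives $K_0\lesssim\ell^2$. The standard product estimates give
\[
\|u^2\|_{H^{s+1/6}}\lesssim a^2+|a|\,\|v\|_{W^{s+1/6,6}}+\|v\|_{L^\infty}\|w\|_{H^s}.
\]
Integrating in time, with Cauchy--Schwarz on the middle term, we get $K_{s+1/6}\lesssim\ell^2K_s$. Hence $\|w\|_{H^{45}}\lesssim\ell^C$. Here and below $C$ denotes an absolute constant.

\smallskip\noindent{\bf Step 2: Bounding the remainders.}
The Gagliardo--Nirenberg inequality gives
\[
X\lesssim\|w\|_{L^8}^{2/3}\|w\|_{H^{45}}^{1/3}\lesssim\ell^C\rho^{2/3}.
\]
Also $\|u^2-a^2\phi^2\|_{H^{15}}\lesssim(|a|+X)X$. By Lemma \ref{lemNF}, the left side of \eqref{d2} is therefore $O(\ell^C\rho^{7/6})$. Since $7/6>9/8$, this proves \eqref{d2}.

Splitting the integral at $s=t/2$, and treating $t\leqslant\tau$ separately, one has
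\begin{equation}\label{conv}
\int_0^t\langle t-s\rangle^{-9/8}\rho(s)^\nu\,ds\lesssim\rho(t)^\nu,\qquad \nu\in\{1,9/8\}.
\end{equation}
We have $W^{5,1}\subset W^{4,8/7}$ and $H^5\subset L^8$. Interpolating between $L^1$ and $H^{24}$ gives $\|(u_0,u_1)\|_{W^{6,8/7}}\lesssim\e$, so $\|w(0)-\cN(0)\|_{W^{4,8/7}}\lesssim\e$. Duhamel's formula for \eqref{NF}, together with \eqref{disp}, \eqref{rho}, \eqref{d2} and \eqref{conv}, now gives
\begin{equation}\label{wexp}
w(t)=\int_0^te^{isL}\theta\;a^2(t-s)\,ds+O_{L^8}(\rho^{9/8}).
\end{equation}

\smallskip\noindent{\bf Step 3: Freezing the amplitude.}
Let $S(s)=L^{-1}\sin(sL)\theta$. By \eqref{disp}, $\|S(s)\|_{L^\infty}\lesssim\langle s\rangle^{-3/2}$, so $\Phi_\omega=\int_0^\infty e^{-i\omega s}S(s)\,ds$ belongs to $L^\infty$. We claim that
\begin{equation}\label{vexp}
v=z^2\Phi_{2\lambda}+2|z|^2\Phi_0+\bar z^2\,\overline{\Phi_{2\lambda}}+O_{L^\infty}(\rho^{9/8}).
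\end{equation}
The explicit terms equal $\int_0^\infty S(s)\,a_t(s)^2\,ds$, where $a_t(s)=2\Re\big(e^{-i\lambda s}z(t)\big)$. On the other hand, \eqref{wexp} gives
\[
v(t)=\int_0^tS(s)\,a^2(t-s)\,ds+O_{L^\infty}(\rho^{9/8}).
\]
If $t\leqslant\tau$, both integrals are $O(\e^2)=O(\rho^{9/4})$ by \eqref{energy}.

Let $t\geqslant\tau$, so that $\rho\approx1/t$. By \eqref{sys} and \eqref{boot}, $|\partial_t(e^{-i\lambda t}z)|\lesssim\ell^C\rho$. Hence
\[
|a^2(t-s)-a_t(s)^2|\lesssim\ell^Cs\,t^{-3/2}\qquad\text{for } s\leqslant\sqrt t,
\]
and this range contributes $O(\ell^Ct^{-5/4})$ to the difference of the two integrals. By \eqref{boot}, the range $s\geqslant\sqrt t$ contributes to each integral at most a constant times
\[
\frac{\ell}{t}\int_{\sqrt t}^\infty s^{-3/2}\,ds+t^{-3/2}\int_0^ta^2\,ds\lesssim\ell^Ct^{-5/4}.
\]
This proves \eqref{vexp}.

\smallskip\noindent{\bf Step 4: The equation for the internal mode.}
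Let $\alpha=\int\phi^3$ and $\beta_\omega=(\Phi_\omega,\phi^2)$. Insert \eqref{vexp} in
\[
(u^2,\phi)=\alpha a^2+2a(v,\phi^2)+(v^2,\phi).
\]
Since $|z|^3\lesssim\rho^{9/8}$, we obtain $\dot z=i\lambda z+p_2+p_3+O\big(\rho^{9/8}(|z|+\rho^{9/8})\big)$, where
\[
p_2=\frac{\alpha}{2i\lambda}(z+\bar z)^2,\qquad
p_3=\frac{z+\bar z}{i\lambda}\big(\beta_{2\lambda}z^2+2\beta_0|z|^2+\overline{\beta_{2\lambda}}\,\bar z^2\big).
\]
The operator $\mathcal D=i\lambda(z\partial_z-\bar z\partial_{\bar z}-1)$ multiplies $z^j\bar z^k$ by $i\lambda(j-k-1)$. Among the monomials of degree two or three, it annihilates only $z^2\bar z$. We can thus find homogeneous polynomials $q_2,q_3$ of degrees two and three, and a constant $\kappa$, with
\[
\mathcal Dq_2+p_2=0,\qquad \mathcal Dq_3+p_3+p_2\,\partial_zq_2+\overline{p_2}\,\partial_{\bar z}q_2=\kappa z^2\bar z .
\]
Take $q=q_2+q_3$. Then $|B|\approx|z|$ by \eqref{energy}, and the chain rule gives \eqref{ODE} with coefficient $\kappa$.

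To compute $\kappa$, note that $q_2=\frac{\alpha}{2\lambda^2}\big(z^2-2|z|^2-\frac13\bar z^2\big)$ and $\overline{p_2}=-p_2$. Therefore
\[
i\lambda\kappa=\frac{5\alpha^2}{3\lambda^2}+2\beta_0+\beta_{2\lambda}.
\]
The Laplace transform of $L^{-1}\sin(sL)$ at $p$ is $(L^2+p^2)^{-1}$. Letting $p\to0$ and $p\to2i\lambda$ from $\Re p>0$ gives
\[
\beta_0=(\theta,L^{-2}\theta),\qquad \beta_{2\lambda}=\big(\theta,(L^2-4\lambda^2+i0)^{-1}\theta\big).
\]
By the Plemelj formula, $\Im\beta_{2\lambda}=-\frac{\pi}{4\lambda}(\theta,\delta(L-2\lambda)\theta)=-\Gamma/2$. Since $\phi^2=\alpha\phi+\theta$, comparison with \eqref{c2} shows that $\kappa=-\gamma/2+ic_2$.

\smallskip\noindent{\bf Step 5: Closing the bootstrap.}
Initially $|B|^2<2\rho/\gamma$. At any time at which $|B|^2=2\rho/\gamma$, \eqref{ODE} gives
\[
\frac d{dt}\Big(|B|^2-\frac{2\rho}\gamma\Big)=-\frac{4\rho^2}{\gamma}+\frac{2\rho^2}{\gamma}+O(\rho^{17/8})<0 .
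\]
So there is no first such time, and $|z|^2\lesssim\rho$. Then \eqref{wexp}, \eqref{disp} and \eqref{conv} give $\|w\|_{L^8}\lesssim\rho$. This proves \eqref{d1}.
\end{proof}

\section{Asymptotic behavior of $a$}\label{secODE}

We now deduce Lemma \ref{key}(ii) from \eqref{ODE}. By \eqref{d1},
\[
a^2=2\Re(e^{2i\lambda t}B^2)+2|B|^2+O(\rho^{3/2}).
\]
It is therefore enough to choose $Y_0$ and $\Psi$ so that
\begin{equation}\label{Bb}
|B^2-b^2|\lesssim\rho^{19/18}.
\end{equation}

\smallskip\noindent{\bf Step 1: The choice of $Y_0$.}
Let $t_0$ be the first time at which $|B|\geqslant\frac{c_0}2\rho^{9/8}$. If there is no such time, \eqref{Bb} holds with $Y_0=\Psi=0$. Otherwise $|B(t_0)|\approx\rho(t_0)^{9/8}$; when $t_0=0$ this uses \eqref{energy} and \eqref{rho}. Define $Y_0$ by $y(t_0)=|B(t_0)|$, that is,
\[
Y_0^{-2}=|B(t_0)|^{-2}-\gamma t_0 .
\]
Since $t_0\leqslant\rho(t_0)^{-1}\ll\rho(t_0)^{-9/4}$, we have $Y_0\approx\rho(t_0)^{9/8}\leqslant\e$. For $t<t_0$, both $|B|$ and $y$ are $O(\rho^{9/8})$, so \eqref{Bb} holds there for any $\Psi$.

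Whenever $|B|=\frac{c_0}2\rho^{9/8}$, \eqref{ODE} gives
\[
\frac d{dt}\log\big(|B|\rho^{-9/8}\big)=\frac98\rho+O(\rho^{9/8})>0 .
\]
Hence $|B|\geqslant\frac{c_0}2\rho^{9/8}$ for all $t\geqslant t_0$. For these times \eqref{ODE} becomes
\begin{equation}\label{polar}
\frac d{dt}|B|^{-2}=\gamma+O(\rho^{9/8})|B|^{-2},\qquad \frac d{dt}\arg B=c_2|B|^2+O(\rho^{9/8}).
\end{equation}

\smallskip\noindent{\bf Step 2: Modulus and phase.}
Let $t\geqslant t_0$, and recall that $y^{-2}=Y_0^{-2}+\gamma t$. Since $\int_0^\infty\rho^{9/8}\lesssim1$, an integrating factor in the first equation of \eqref{polar} shows that $|B|\approx y$. Using the same equation again,
\[
\big||B|^{-2}-y^{-2}\big|\lesssim\int_{t_0}^t\rho^{9/8}(Y_0^{-2}+s)\,ds\lesssim Y_0^{-2+1/9}+t^{7/8}\lesssim y^{-17/9}.
\]
Thus $\big||B|^2-y^2\big|\lesssim y^{19/9}\lesssim\rho^{19/18}$. The second equation of \eqref{polar} now reads
\[
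\frac d{dt}(\arg B-c_2\Theta)=O(\rho^{19/18}).
\]
So $\arg B=\Psi+c_2\Theta+O(\rho^{1/18})$ for some $\Psi\in\R$. As $y^2\lesssim\rho$, this proves \eqref{Bb}.

If $|z(0)|\geqslant c_0\e$, then $t_0=0$. In that case $Y_0=|B(0)|$ depends only on $z(0)$, and $\Psi=\arg B(0)+O(\e^\delta)$. Since $B(0)=z(0)+O(|z(0)|^2)$, we obtain \eqref{Y0}. \hfill$\Box$

\section{Estimating the correction}\label{seccorr}

It remains to prove Lemma \ref{key}(iii). By Lemma \ref{lemNF}, it suffices to show that
\[
\|w(t)\|_{H^{15}}\approx\|\jxi^{15}\wt f(t)\|_{L^2}\lesssim\e^\delta .
\]
The region $\jxi\leqslant3$ contributes $O(\e)$ by \eqref{energy}.

For $\jxi\geqslant3$, the three frequencies $\jxi$ and $\jxi\pm2\lambda$ are all at least $1$. Lemma \ref{key}(ii) and \eqref{ibp} then give $|I(t,\xi)|\lesssim\e^\delta$, where $I(t,\xi)=\int_0^te^{-is\jxi}a^2\,ds$ as before. By Duhamel's formula for \eqref{sys} and by \eqref{d2},
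\[
\big\|\jxi^{15}\big(\wt f(t)-\wt\theta\,I(t)\big)\big\|_{L^2}\lesssim\e+\int_0^t\|u^2-a^2\phi^2\|_{H^{15}}\,ds\lesssim\e^{1/9}.
\]
Since $\jxi^{15}\wt\theta\in L^2$, this region contributes $O(\e^\delta)$. Lemma \ref{key}, and with it Proposition \ref{main}, is proved. \hfill$\Box$

\appendix
\section{The constant $c_2$ can vanish}\label{app}

This appendix is not used in the proof. We exhibit a potential that satisfies all our assumptions and has $c_2=0$.

Let $H_n=-\Delta+\chi(x/n)(|x|^2-4)$, where $\chi\in C_c^\infty$ is radial, nonincreasing and equal to $1$ near the origin. For large $n$, the forms of $H_n$ increase to that of $H_\infty=-\Delta+|x|^2-4$, whose eigenvalues are $-1,1,3,\dots$. Fix a ball of radius larger than $2$ on which the second Neumann eigenvalue of $H_\infty$ is positive. Neumann bracketing shows that, for large $n$, the form of $H_n$ is positive definite on a hyperplane of $\dot H^1$. So $H_n$ has exactly one eigenvalue $-e_n\leqslant-1$, and $0$ is not a resonance.

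By strong resolvent convergence, $e_n\to1$ and the ground states $\phi_n$ converge in $L^2$. Being bounded in $H^1$, they also converge in $L^4$. Thus the spectral measures $\mu_n$ of $\phi_n^2$ converge weakly to a discrete measure. This limit has an atom at $3$, because $e^{-|x|^2}$ is not orthogonal to $(|x|^2-\frac32)e^{-|x|^2/2}$.

For $k\in(2,4)$ let $m^2=(k+4e_n)/3$. A dilation turns $m^{-2}H_n$ into an operator $-\Delta+V$ with $\lambda^2=1-e_n/m^2\in(1/4,1)$ and $4\lambda^2-1=k/m^2$. For this operator, $\Gamma$ is a positive multiple of the smooth density $\mu_n'(k)$, and $-c_2$ is a positive multiple of
\[
g_n(k)=\int\frac{2\,d\mu_n(r)}{r+m^2}+\mathrm{p.v.}\int\frac{d\mu_n(r)}{r-k}.
\]
As distributions on $(2,4)$, the $g_n$ converge to a positive multiple of $\mathrm{p.v.}\,(3-k)^{-1}$ plus a smooth function. So, for small $h$ and then large $n$, $g_n$ changes sign from positive to negative in $(3-h,3+h)$. It therefore has a zero $k$ in this interval with $g_n'(k)\leqslant0$. If $\mu_n'(k)=0$, this nonnegative density vanishes to second order at $k$, and
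\[
g_n'(k)=\int\frac{d\mu_n(r)}{(r-k)^2}-O(1)\gtrsim h^{-2},
\]
a contradiction. For this $k$ we thus have $c_2=0$ and $\Gamma>0$.

\end{document}
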